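\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lsn}[1]{\big[\!\big[#1\big]\!\big]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Peaks of the modified sampling method with near field measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Meng and Zhang proved two-sided bounds for a near field imaging function and inferred that it peaks on the boundary of a sound-soft obstacle. We remove the eigenvalue assumption from their bounds. We then decide the peaking property by computing the high frequency limit of the imaging function in two and three dimensions. For a convex obstacle without spherical parts, the normalized function tends to $3/4$ on the boundary and to $1/2$ inside, with a universal profile across the boundary. For any convex obstacle, its maximum points converge to the boundary if no sphere carries half or more of the boundary in solid angle. This threshold is sharp, and the peaking property fails for a disk. For arbitrary $C^1$ obstacles we obtain the limit up to a remainder controlled by ray geometry, after averaging over the wave number in the trapping case. Finally, we give a weighted imaging function that converges to the characteristic function of the boundary for every convex obstacle, away from corners and edges.
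\end{abstract}

\section{Introduction}

Recovering an obstacle from scattered waves is a basic task in radar, sonar and ultrasound imaging. Sampling methods do this by plotting a function of a sampling point that is computed from the data without a forward solver. The linear sampling method \cite{CKi} and the factorization method \cite{KG} involve ill-posed equations. Orthogonality sampling \cite{Po}, direct sampling \cite{IJZ,Liu} and reverse time migration \cite{CCH} need only inner products, but their theory is weaker. In computations they show a bright ridge along the boundary, and one would like a theorem that accounts for it.

For point sources and receivers on a circle, Liu, Meng and Zhang \cite{LMZ} designed an imaging function $I$ whose analysis does not require the circle to be far from the sound-soft obstacle $\Om\subset\R^2$. Their main estimate \cite[Theorems 3.2 and 3.3]{LMZ} states that, if $k^2$ is not a Dirichlet eigenvalue of $\Om$, then
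\begin{equation}\label{old}
c_1\|J_0(k|\cdot-z|)\|^2_{H^{1/2}(\pa\Om)}\le I(z)\le c_2\|J_0(k|\cdot-z|)\|^2_{H^{1/2}(\pa\Om)} .
\end{equation}
They conclude that $I$ peaks on $\pa\Om$. Since $c_2/c_1$ is not controlled, however, \eqref{old} does not locate a maximum. The same is true of the positivity and decay estimates in \cite{CCH,Liu,Ha,HNN}. The closest high frequency study is that of Guzina and Pourahmadian \cite{GP}. They analyze the topological sensitivity near the boundary of a convex obstacle, taking the Kirchhoff approximation as their starting point. Li, Liu and Shi \cite{LLS} use Majda's asymptotics \cite{Ma} to identify smooth strictly convex obstacles from multi-frequency backscattering data. Zhang and Zhang \cite{ZZ} find a universal boundary profile for a different, regularized indicator and analytic boundaries. To our knowledge, it has not been decided whether the function in \eqref{old} has its maximum on the boundary.

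We answer this question. Write $I_k$ for the imaging function, normalized so that its best universal upper bound is $1$.
\begin{itemize}
\item The estimate \eqref{old} holds for every $k>0$, in two and three dimensions. The value $1$ is attained only at the centre of a ball (Theorem \ref{fixed}).
\item For $C^1$ obstacles and for arbitrary convex obstacles, we find the limit of $I_k$ as $k\to\infty$ in terms of the rays aimed at the sampling point. The remainder is bounded by the fraction of exceptional rays (Theorem \ref{general}).
\item For convex obstacles we obtain the height and the profile of the ridge, and a sharp condition under which the maximum points converge to the boundary (Theorem \ref{convex}). Among real analytic convex obstacles, balls are the only exceptions (Corollary \ref{analytic}).
\item A weight in the scattering angle removes the exceptions. The resulting function tends to the characteristic function of $\pa\Om$ for every convex obstacle, except possibly at singular boundary points (Theorem \ref{weighted}).
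\end{itemize}

For smooth obstacles, the relation between the scattering operator and reflected rays is classical \cite{Ma,MT,GI}. The law of reflection for semiclassical measures is known for $C^{1,1}$ boundaries \cite{GL}. We need a version that is uniform as the focus of the incident wave crosses the boundary. We prove it directly, by an argument that needs neither curvature nor second derivatives. To treat trapping obstacles we follow an idea of Lakshtanov and Vainberg \cite{LV}, who average over $k$ by passing to complex wave numbers.

The results have limits. We obtain no convergence rates. For nonconvex obstacles we bound the contribution of exceptional rays but do not compute it, and for trapping obstacles the limits hold in mean square over unit intervals of wave numbers. The cavity problem of \cite{LMZ} is not considered.

Section \ref{s2} sets up the problem and proves two estimates for the exterior Dirichlet problem. Section \ref{s3} treats a fixed wave number. Section \ref{s4} derives the high frequency limit of the scattering operator. Section \ref{s5} applies it to the peaks of $I_k$, and Section \ref{s6} introduces the weighted imaging function.

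\section{Mathematical model and setup}\label{s2}

\subsection{Mathematical model}

Let $n\in\{2,3\}$. An \emph{obstacle} is a nonempty bounded open Lipschitz set $\Om\subset\R^n$ whose exterior $\Om^+=\R^n\setminus\ov\Om$ is connected. Its outward normal is $\nu$, and $\ov\Om\subset B:=\{|x|<r_o\}$. Let $\phi(x;y)$ be the radiating fundamental solution of $\Delta+k^2$. Let $u^s(\cdot;y)$ be the radiating solution in $\Om^+$ that equals $-\phi(\cdot;y)$ on $\pa\Om$. The measurements are $u^s(x;y)$ for $x,y\in\pa B$. We use \cite{CK,McL} for the standard facts of scattering theory recalled below.

Let $\mu$ be the surface measure on the unit sphere $\Sp$, normalized to have mass one, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Sp,\mu)$. Set $\gamma_k=|\Sp|(k/2\pi)^{n-1}$, $\delta=(n-1)\pi/4$ and
\[
W_f(X)=\int_\Sp f(\theta)e^{i\theta\cdot X}d\mu(\theta),\qquad v_f(x)=\gamma_k^{1/2}W_f(kx).
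\]
For smooth $f$ and $\omega\in\Sp$, stationary phase gives
\begin{equation}\label{stat}
v_f(r\omega)=|\Sp|^{-1/2}r^{-(n-1)/2}\big\{e^{i(kr-\delta)}f(\omega)+e^{-i(kr-\delta)}f(-\omega)+O((kr)^{-1})\big\}.
\end{equation}
A radiating solution has an expansion of this form with only the first term. We call the function in the place of $f$ its \emph{amplitude}. The amplitude of $\phi(\cdot;y)$ is $\frac{i}{2k}\gamma_k^{1/2}e_y$, where
\[
e_y(\theta)=e^{-iky\cdot\theta}.
\]

For $b\in H^{1/2}(\pa\Om)$, let $w$ be the radiating solution with $w=b$ on $\pa\Om$. Write $G_kb$ for its amplitude and $\Lambda_kb=\pa_\nu w$. Green's formula gives
\begin{equation}\label{flux}
\Im\int_{\pa\Om}\ov b\,\Lambda_kb\,ds=k\|G_kb\|^2 .
\end{equation}
The \emph{scattering operator} is $Sf=f-G_k(v_f|_{\pa\Om})$. If $u_f$ is the total field for the incident wave $v_f$, then $u_f-v_f=-\int_{\pa\Om}\phi(\cdot;y)\pa_\nu u_f\,ds$. Hence
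\begin{equation}\label{green}
\langle f-Sf,g\rangle=\frac i{2k}\int_{\pa\Om}\pa_\nu u_f\,\ov{v_g}\,ds .
\end{equation}
The operator $S$ is unitary. With $f^\dagger(\theta)=\ov{f(-\theta)}$, we have $v_{f^\dagger}=\ov{v_f}$, $e_z^\dagger=e_z$ and the reciprocity relation
\begin{equation}\label{recip}
\langle Sf,g\rangle=\langle Sg^\dagger,f^\dagger\rangle .
\end{equation}

\subsection{Estimates for the exterior Dirichlet problem}

The first estimate is the usual coercivity argument \cite{KG,LMZ}, applied to traces of interior solutions. On this subspace no eigenvalue assumption is needed.

\begin{lemma}\label{coercive}
For every obstacle and every $k>0$ there are $c_1,c_2>0$ such that all solutions $v\in H^1(\Om)$ of $\Delta v+k^2v=0$ satisfy
\[
c_1\|v\|^2_{H^{1/2}(\pa\Om)}\le|q(v)|\le c_2\|v\|^2_{H^{1/2}(\pa\Om)},\qquad
q(v):=\int_{\pa\Om}(\pa_\nu v-\Lambda_kv)\,\ov v\,ds .
\]
\end{lemma}

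\begin{proof}
By Green's formula, adding a solution with zero trace to $v$ does not change $q(v)$. We may therefore assume that $v$ is $L^2(\Om)$-orthogonal to all such solutions. The Fredholm alternative then gives $\|v\|_{H^1(\Om)}\le C\|v\|_{H^{1/2}(\pa\Om)}$, and the upper bound follows.

Suppose that the lower bound fails. Then there are such solutions $v_j$, with traces $b_j$ of norm one, for which $q(v_j)\to0$. By \eqref{flux}, $G_kb_j\to0$. Since $G_k$ is injective, $b_j\rightharpoonup0$. Thus $v_j\rightharpoonup0$ in $H^1(\Om)$. The radiating solutions $w_j$ with traces $b_j$ tend to zero weakly in $H^1(B\setminus\ov\Om)$, and in $C^1$ near $\pa B$. Green's formula and compact embedding give
\[
\Re q(v_j)=\|\nabla v_j\|^2_{L^2(\Om)}+\|\nabla w_j\|^2_{L^2(B\setminus\ov\Om)}+o(1).
\]
Hence $v_j\to0$ in $H^1(\Om)$, a contradiction.
\end{proof}

For functions on $\pa\Om$, write $\|b\|$ for the $L^2$ norm and $\|b\|_{1,k}=\|b\|+k^{-1}\|\nabla_{\pa\Om}b\|$. We call $\Om$ \emph{nontrapping} if
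\begin{equation}\label{nt}
\|\Lambda_kb\|\le Ck\|b\|_{1,k}\qquad(k\ge1,\ b\in H^1(\pa\Om)).
\end{equation}
By \cite[Theorem 1.4]{BSW}, this holds for star-shaped Lipschitz obstacles and for $C^\infty$ obstacles that are nontrapping in the sense of generalized rays. It holds in particular for all convex obstacles, where it goes back to \cite{ML}. For a function $F$ of $k$, define
\[
\mathcal M_K(F)=\sup_{K\le k\le K+1}|F|\ \text{ if $\Om$ is nontrapping},\qquad
\mathcal M_K(F)=\Big(\int_K^{K+1}|F|^2dk\Big)^{1/2}\ \text{ otherwise}.
\]

\begin{lemma}\label{stable}
Let $\Om$ be any obstacle, $K\ge4$ and $0<\eps\le1$. Suppose that $k\mapsto b_k\in H^1(\pa\Om)$ is $C^1$ on $[K,K+1]$, with $\|b_k\|_{1,k}+\|\pa_kb_k\|_{1,k}\le M$ and $\|b_k\|\le\eps M$. Then $\mathcal M_K(\|G_kb_k\|)\le CM\eps^{1/4}$, where $C$ depends only on $\Om$.
\end{lemma}

\begin{proof}
In the nontrapping case this follows from \eqref{flux} and \eqref{nt}. In general, we first show that for fixed $b$,
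\begin{equation}\label{avg}
\int_K^{K+1}\|G_kb\|^2dk\le C\|b\|\,\|b\|_{1,K}.
\end{equation}
For $\kappa$ in the open first quadrant, let $u_\kappa\in H^1(\Om^+)$ solve $\Delta u+\kappa^2u=0$ with trace $b$. Then
\begin{equation}\label{cplx}
\int_{\pa\Om}\ov b\,\pa_\nu u_\kappa\,ds=\kappa^2\|u_\kappa\|^2_{L^2(\Om^+)}-\|\nabla u_\kappa\|^2_{L^2(\Om^+)} .
\end{equation}
The left side is holomorphic in $\kappa$, so its imaginary part $\Theta(\kappa)$ is a nonnegative harmonic function. By limiting absorption, $\Theta$ extends continuously to $\kappa=k>0$, where it equals $k\|G_kb\|^2$. Poisson's formula in the half disk of radius $3$ about $K$ gives
\[
K\int_K^{K+1}\|G_kb\|^2dk\le C\,\Theta(K+i)\le CP,\qquad P:=\|b\|\,\|\pa_\nu u\|,\quad u:=u_{K+i}.
\]
We estimate $\pa_\nu u$ by the Rellich--Ne\v cas inequality (\cite[Theorem 4.24]{McL}; for the dependence on $K$ see \cite[Lemma 3.5]{Spe}). With $L^2(\Om^+)$ norms inside the braces, it reads
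\[
\|\pa_\nu u\|^2\le CK^2\|b\|_{1,K}^2+C\big\{\|\nabla u\|^2+K^2\|u\|^2+\|(\Delta+K^2)u\|^2\big\}.
\]
The imaginary and real parts of \eqref{cplx} show that the braces are at most $CKP$. Thus $\|\pa_\nu u\|\le CK\|b\|_{1,K}$, which proves \eqref{avg}.

For $k$-dependent data we use
\[
\|G_kb_k\|^2\le\int_K^{K+1}\big(\|G_kb_t\|^2+2\|G_kb_t\|\,\|G_k\pa_tb_t\|\big)\,dt .
\]
Integrate in $k$, and apply the Cauchy--Schwarz inequality and \eqref{avg}. The result is at most $CM^2\eps^{1/2}$.
\end{proof}

\section{Imaging at a fixed wave number}\label{s3}

\subsection{Near field operator and test functions}

The near field operator is $(N\varphi)(x)=\int_{\pa B}u^s(x;y)\varphi(y)\,ds_y$, $x\in\pa B$. Put $\alpha=n/2-1$. For a spherical harmonic $Y$ of degree $\ell$, define
\[
\varphi[Y](y)=\gamma_k^{1/2}\,\frac{2\,\Gamma(n/2)\,(2/k)^\alpha\,i^{\ell-1}}{\pi r_o^{n/2}H^{(1)}_{\ell+\alpha}(kr_o)}\,Y(y/r_o).
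\]
The Hankel functions do not vanish and grow with $\ell$, so this extends to a bounded linear map $L^2(\Sp)\to L^2(\pa B)$. The addition theorem and the Funk--Hecke formula give
\begin{equation}\label{synth}
\int_{\pa B}\phi(x;y)\varphi[f](y)\,ds_y=v_f(x),\qquad x\in B.
\end{equation}
This is the construction of \cite{LMZ}, applied to a general density. As in the far field transformations of \cite{Ha,HNN}, it converts near field data to far field data.

\begin{lemma}\label{nearfar}
For $f,g\in L^2(\Sp)$ we have $\displaystyle\int_{\pa B}(N\varphi[f])\,\varphi[g^\dagger]\,ds=2ik\langle f-Sf,g\rangle$.
\end{lemma}

\begin{proof}
By \eqref{synth} and superposition, $N\varphi[f]=u_f-v_f=-\int_{\pa\Om}\phi(\cdot;y)\pa_\nu u_f\,ds$ on $\pa B$. Multiply by $\varphi[g^\dagger]$, integrate, and use \eqref{synth} and \eqref{green}.
\end{proof}

\subsection{Imaging function}

With $\varphi_z=\varphi[e_z]$, the imaging function is
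\begin{equation}\label{defI}
I_k(z):=\frac1{4k}\Big|\int_{\pa B}(N\varphi_z)\varphi_z\,ds\Big|=\frac12\big|1-\langle Se_z,e_z\rangle\big| .
\end{equation}
The second expression follows from Lemma \ref{nearfar}. It shows that $I_k$ does not depend on $r_o$ and is a constant multiple of the far field indicator of \cite{Liu}. The function $v_{e_z}$ equals $\gamma_k^{1/2}J_0(k|x-z|)$ for $n=2$ and $\gamma_k^{1/2}j_0(k|x-z|)$ for $n=3$.

\begin{theorem}\label{fixed}
For every obstacle and every $k>0$ there are $c_1,c_2>0$ such that
\[
c_1\|v_{e_z}\|^2_{H^{1/2}(\pa\Om)}\le I_k(z)\le\min\big\{1,\ c_2\|v_{e_z}\|^2_{H^{1/2}(\pa\Om)}\big\},\qquad z\in\R^n .
\]
Moreover, $I_k(z)=1$ if and only if $\Om$ is a ball with centre $z$ whose radius $\rho$ satisfies $Y_\alpha(k\rho)=0$. Here $Y_\alpha$ is the Bessel function of the second kind.
\end{theorem}

\begin{proof}
By \eqref{green}, $I_k(z)=|q(v_{e_z})|/4k$, so Lemma \ref{coercive} gives the two-sided bound. Unitarity gives $I_k(z)\le1$, with equality exactly when $Se_z=-e_z$.

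Suppose that $Se_z=-e_z$, and put $c=4k\gamma_k^{-1/2}$. Then $v_{e_z}=c\Im\phi(\cdot;z)$, and the scattered field has the same amplitude as $ic\,\phi(\cdot;z)$. By Rellich's lemma, $u_{e_z}=ic\Re\phi(\cdot;z)$ in $\Om^+\setminus\{z\}$. This function is not in $H^1$ on any cone with vertex $z$, so $z\in\Om$. The boundary condition places $\pa\Om$ in the union of the spheres $Y_\alpha(k|x-z|)=0$. Since $\Om^+$ is connected, $\Om$ is the interior of one of them. Conversely, for such a ball the total field is $ic\Re\phi(\cdot;z)$, and $Se_z=-e_z$.
\end{proof}

Thus a disk with $Y_0(k\rho)=0$ already refutes the peaking property: its centre is the unique maximum point of $I_k$.

\begin{remark}
For $n=2$,
\[
\varphi_z(y)=\sqrt k\,\frac2{i\pi r_o}\sum_{m\in\mathbb Z}\frac{J_m(k|z|)}{H_m^{(1)}(kr_o)}\cos(m\theta_{yz}),
\]
where $\theta_{yz}$ is the angle between $y$ and $z$. So $4I_k$ is the function in \eqref{old}.

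In the arXiv version of \cite{LMZ} the coefficients with $m\ne0$ are twice as large as is needed to produce $J_0(k|x-z|)$. This replaces $e_z$ by $2e_z-J_0(k|z|)$, and multiplies the limits of $I_k$ below by $4$ away from the origin. The series is also truncated there to $|m|\le M$. For $z\in\ov B$ and $M\ge2kr_o$, truncation changes $e_z$, and hence $I_k(z)$, by $O((e/4)^M)$. The two-sided bound covers both variants, since its proof applies with any $f=f^\dagger$ in place of $e_z$.
\end{remark}

\section{The scattering operator at high frequency}\label{s4}

In this section, either $\pa\Om$ is $C^1$ or $\Om$ is convex. In the first case all boundary points are called \emph{regular}. In the second, a boundary point is regular if it has a unique supporting hyperplane, and \emph{singular} otherwise. Almost every boundary point is regular, and $\nu$ is continuous on the set of regular points \cite[Theorem 25.5]{Ro}. At a regular point $x$, put $R_x\theta=\theta-2(\theta\cdot\nu(x))\nu(x)$.

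\subsection{Rays}

The \emph{ray} $(z,\theta)$ comes from infinity along the line $z+\R\theta$ in the direction $\theta$ and reflects specularly at $\pa\Om$. It is \emph{regular} if it meets $\pa\Om$ finitely often, always transversally and at regular points. Its last leg then lies on a line, the \emph{exit line}. We divide the directions $\theta$ into four sets:
\begin{itemize}
\item $A_z$: the line $z+\R\theta$ misses $\ov\Om$.
\item $V_z$: the ray is regular and has exactly one reflection, which occurs at $z$ and is not at a right angle.
\item $D_z$: the ray is regular and its exit line does not contain $z$.
\item $E_z$: all remaining directions, which we call exceptional.
\end{itemize}
Put $a(z)=\mu(A_z)$ and $\beta(z)=\mu(E_z)$. Let $z-r_z(\theta)\theta$ be the first point of $\ov\Om$ on the ray, with $r_z(\theta)=0$ if there is none.

\begin{lemma}\label{geom}
Let $\Om$ be convex and let $z\in\R^n$ not be singular.
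\begin{itemize}
\item[(a)] Almost every ray $(z,\theta)$ is regular and has at most one reflection. If $z\in\pa\Om$, then $V_z=\{\theta\cdot\nu(z)<0\}\setminus\{-\nu(z)\}$. Up to a null set, $E_z$ consists of the directions of regular rays that meet $\pa\Om$ at a right angle with $r_z(\theta)>0$.
\item[(b)] The function $a$ is continuous at $z$. If $z\in\Om^+$, then $\beta(z)<1/2$. The sum of $\beta$ over all nonsingular points is at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The directions of lines through $z$ that meet $\ov\Om$ but not $\Om$ lie on the boundary of the convex cone spanned by $\Om-z$, or of its negative. They form a null set, and dominated convergence gives the continuity of $a$. Radial projection from $z$ is locally Lipschitz on $\pa\Om\setminus\{z\}$, so almost every line through $z$ contains no singular point. A line that meets $\Om$ is transversal at regular points, and the reflected half-line lies beyond a supporting hyperplane.

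After a reflection at $y\ne z$, the exit line contains $z$ only if the incidence is normal. If also $r_z(\theta)<0$, then $y$ is the point of $\ov\Om$ nearest to $z$, which gives a single direction. This proves (a).

For $z\in\Om^+$, the directions with $r_z>0$ lie in the cone spanned by $z-\ov\Om$, which has measure less than $1/2$. Finally, the support function of $\Om$ is differentiable almost everywhere. So for almost every $\theta$, exactly one boundary point $y(\theta)$ has the outer normal $-\theta$. For almost every $\theta\in E_z\cap E_{z'}$, both $z$ and $z'$ lie on $y(\theta)+\R\theta$. Thus $E_z\cap E_{z'}$ is null if $z\ne z'$.
\end{proof}

\subsection{Beams and their reflection}

Fix a point $z_0\in\R^n$ that is not singular. For a function $F(k,z)$, write
\[
\lsn F=\limsup_{K\to\infty,\ z\to z_0}\mathcal M_K(F(\cdot,z)),\qquad F\approx F'\ \text{ if }\ \lsn{F-F'}=0 .
\]
For a nontrapping obstacle, $F\approx0$ simply means that $F\to0$ as $k\to\infty$ and $z\to z_0$. All estimates below are uniform for $z$ near $z_0$. A quantity is \emph{negligible} if it is $O(k^{-L})$ for every $L$, also after any number of $x$-derivatives and at most one $k$-derivative. We write $\langle X\rangle=(1+|X|^2)^{1/2}$.

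Let $\Sigma\subset\Sp$ be a closed cap, and let $\chi$ be smooth and supported in $\Sigma$. Integration by parts shows that, for all $L$ and $c>0$, the function $W_\chi$ and each of its derivatives satisfy
\begin{equation}\label{decay}
|W_\chi(X)|\le C\langle X\rangle^{-L}\quad\text{if }\operatorname{dist}(X,\R\Sigma)\ge c|X| .
\end{equation}
For a compact set $Q\subset\R^n$, a \emph{beam} in $(Q,\Sigma)$ is a family
\[
f(\theta)=\chi(\theta)\int_Qe^{-ik\theta\cdot y}\,d\lambda_k(y),\qquad\|f\|+\|\pa_kf\|\le C,
\]
where the total variations of the measures $\lambda_k$ and $\pa_k\lambda_k$ grow at most polynomially in $k$. Then $v_f(x)=\gamma_k^{1/2}\int_QW_\chi(k(x-y))\,d\lambda_k(y)$. By \eqref{decay}, $v_f$ is negligible on compact sets disjoint from the tube $Q+\R\Sigma$.

Near a regular point $y$, take the $x_n$-axis along $\nu(y)$. A \emph{patch} $U$ is a relatively open piece of $\pa\Om$ around $y$, given as the graph of a function $h$ over a ball. Its Lipschitz constant $\eps$ tends to zero as $U$ shrinks. We extend $h$ to $\R^{n-1}$ with the same constant. A cap is \emph{transversal} to $U$ if $|\theta_n|>\eps$ on it. In that case \eqref{decay} holds on the cone $\{|X_n|\le\eps|X'|\}$, which contains all chords of the graph.

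For an entire solution $v$ of the Helmholtz equation, put
\[
v^*(x)^2=\int_{\R^n}\langle X\rangle^{-2n}|v(x+X/k)|^2dX .
\]
By interior estimates, each $X$-derivative of $v(x+X/k)$ is bounded by $C\langle X\rangle^nv^*(x)$.

\begin{lemma}\label{trace}
If $\Sigma$ is transversal to $U$ and $\supp f\subset\Sigma$, then
$\|v_f\|_{L^2(U)}+\|v_f^*\|_{L^2(U)}\le C\|f\|$ for $k\ge1$.
\end{lemma}

\begin{proof}
Take a real cutoff $\chi$, equal to one on $\Sigma$ and supported in a slightly larger transversal cap. Put $Tf=v_{\chi f}|_U$. The kernel of $TT^*$ is $\gamma_kW_{\chi^2}(k(x-y))$. By \eqref{decay} it is at most $Ck^{n-1}\langle k(x-y)\rangle^{-n}$ in modulus, so Schur's test bounds $T$. For $v_f^*$, apply this bound to $fe^{i\theta\cdot X}$ and integrate in $X$.
\end{proof}

Let $\Sigma^\pm\subset\{\pm\theta_n>\eps\}$ be caps. Let $\chi$ be a real cutoff supported in $\Sigma^+$, and $\zeta$ a Lipschitz cutoff with compact support $Q\subset U$. For a beam $f$ supported in $\Sigma^-$, define the reflected beam by Kirchhoff's formula
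\begin{equation}\label{kirch}
f^+(\omega)=-\frac ik\gamma_k^{1/2}\chi(\omega)\int_U\zeta(y)e^{-ik\omega\cdot y}\,\pa_\nu v_f(y)\,ds_y .
\end{equation}
This is a beam in $(Q,\Sigma^+)$. Indeed, the bounds on $f^+$ and $\pa_kf^+$ follow from Lemma \ref{trace}, its adjoint form, and the identities
\begin{equation}\label{deriv}
\nabla v_f=ikv_{\theta f},\qquad\pa_kv_f=v_{\pa_kf}+ix\cdot v_{\theta f}+\tfrac{n-1}{2k}v_f .
\end{equation}
Let $\varrho_k(x)$ be the essential supremum of $|\nabla h(y')-\nabla h(x')|$ over $|y'-x'|\le k^{-1/2}$.

\begin{lemma}\label{reflect}
Suppose that $\chi(R_x\theta)=1$ for all regular $x\in Q$ and all $\theta\in\Sigma^-$. Then, at every regular $x\in U$,
\[
|v_{f^+}(x)+\zeta(x)v_f(x)|\le C\big(k^{-1}+|\zeta(x)|\varrho_k(x)\big)v_f^*(x).
\]
\end{lemma}

\begin{proof}
Put $\tilde v(X)=v_f(x+X/k)$ and $\mathbf n=(-\nabla h,1)$. For $t\in\R^{n-1}$, let
\[
Y_k(t)=\big(t,\,k[h(x'+t/k)-h(x')]\big),\qquad Y(t)=\big(t,\,\nabla h(x')\cdot t\big).
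\]
Extend $\zeta$ by zero to the whole graph. A change of variables in \eqref{kirch} gives
\begin{equation}\label{curved}
v_{f^+}(x)=-i\gamma_1\int\zeta(x+Y_k/k)\,W_\chi(-Y_k)\;\mathbf n(x'+t/k)\cdot\nabla\tilde v(Y_k)\,dt .
\end{equation}
Let $x\in Q$ and $\theta\in\Sigma^-$. Fourier inversion on the hyperplane $\nu(x)^\perp$ gives
\[
\gamma_1\int_{\nu(x)^\perp}W_\chi(-Y)e^{i\theta\cdot Y}ds_Y=\frac{\chi(R_x\theta)}{|\theta\cdot\nu(x)|}=\frac{-1}{\theta\cdot\nu(x)} .
\]
Superposing these plane waves, we obtain for all regular $x\in U$
\begin{equation}\label{flat}
-\zeta(x)v_f(x)=-i\gamma_1\zeta(x)\int W_\chi(-Y)\;\mathbf n(x')\cdot\nabla\tilde v(Y)\,dt .
\end{equation}

The segment from $Y(t)$ to $Y_k(t)$ lies in the cone $\{|X_n|\le\eps|X'|\}$. On this segment, $W_\chi(-X)\nabla\tilde v(X)$ and its gradient are therefore $O(\langle t\rangle^{-L}v_f^*(x))$. Replacing $\zeta(x+Y_k/k)$ by $\zeta(x)$ in \eqref{curved} costs $Ck^{-1}v_f^*(x)$. So does discarding $|t|>k^{1/2}$ in both integrals. For $|t|\le k^{1/2}$ we have $|Y_k-Y|\le\varrho_k(x)|t|$ and $|\mathbf n(x'+t/k)-\mathbf n(x')|\le\varrho_k(x)$ almost everywhere. Subtracting \eqref{flat} from \eqref{curved} proves the estimate.
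\end{proof}

We next follow a beam along an entire ray.

\begin{lemma}\label{follow}
Let $(z_0,\theta_0)$ be a regular ray with reflection points $y_1,\dots,y_m$ and successive directions $\theta_0,\dots,\theta_m$, where $m\ge0$. There are arbitrarily small caps $\Sigma_j$ around $\theta_j$ and patches $U_j$ around $y_j$, and cutoffs $\chi_j,\zeta_j$ equal to one near $\theta_j,y_j$, with the following property. Let $f$ be smooth and supported in $\Sigma_0$. Put $f_0=e_zf$, and let $f_j=f_{j-1}^+$ be given by \eqref{kirch} with $U_j,\chi_j,\zeta_j$. Then
\[
\|Sf_0-f_m\|\approx0 .
\]
\end{lemma}

\begin{proof}
(a) \emph{Choice of cutoffs.} Let $\ell_j$ be the line carrying the leg with direction $\theta_j$. By transversality, $\ell_j$ runs inside $\Om$ just before $y_j$ and just after $y_{j+1}$. Choose smooth functions $\eta_j^-$ ($1\le j\le m$) and $\eta_j^+$ ($0\le j<m$) of $x\cdot\theta_j$ that increase from $0$ to $1$. Their transition slabs are to meet $\ell_j$ within the first and the second of these pieces, respectively. Put $\eta_0^-=1$, $\eta_m^+=0$ and $\tau_j=\eta_j^--\eta_j^+$. Then $\ell_j\cap\supp\tau_j$ meets $\pa\Om$ only at the endpoints of the leg.

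Fix patches $U_j$ so small that $\theta_{j-1}$ and $\theta_j$ are transversal to $U_j$, that $U_j\cap U_{j+1}=\emptyset$, and that $\tau_j=1$ on $U_j\cup U_{j+1}$. Here $U_0=U_{m+1}=\emptyset$ and $\zeta_{m+1}=0$. Now choose $\Sigma_j,\chi_j,\zeta_j$, in this order, for $j=m,\dots,1$. Last, choose $\Sigma_0$ and a closed ball $Q_0$ around $z_0$. Put $Q_j=\supp\zeta_j$ for $j\ge1$.

As $Q_j$ and $\Sigma_j$ shrink, the tube $T_j=Q_j+\R\Sigma_j$ shrinks to $\ell_j$ on bounded sets and in the transition slabs. We can therefore arrange that:
\begin{itemize}
\item[(i)] the hypotheses of Lemma \ref{reflect} hold for $U_j,\Sigma_{j-1},\Sigma_j,\chi_j,\zeta_j$;
\item[(ii)] $T_j$ meets the transition slabs of $\eta_j^\pm$ only inside $\Om$;
\item[(iii)] $T_j\cap\supp\tau_j\cap\pa\Om$ lies in the union of $U_j$ and the relative interior of $\{\zeta_{j+1}=1\}$.
\end{itemize}
For $z\in Q_0$, each $f_j$ is then a beam in $(Q_j,\Sigma_j)$. Write $v_j=v_{f_j}$.

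(b) \emph{An approximate scattered field.} Let $\eta$ be one of the nonconstant functions $\eta_j^\pm$. By \eqref{stat}, $\eta v_j$ satisfies the radiation condition and has amplitude $f_j$. Hence $\eta v_j=\phi*F$, where $F=-(\Delta+k^2)(\eta v_j)$ is supported in the transition slab and decays rapidly by \eqref{decay}.

By (ii), there is $\psi\in C_c^\infty(\Om)$ equal to one near the intersection of $T_j$ with this slab. By \eqref{decay} again, $(1-\psi)F$ is negligible, even after multiplication by any power of $\langle x\rangle$. Thus $w_j^\pm=\phi*(\psi F)$ is an exact radiating solution in $\Om^+$. Up to negligible terms, it equals $\eta_j^\pm v_j$ on bounded sets and has amplitude $f_j$.

Put $w=\sum_{j=1}^mw_j^--\sum_{j=0}^{m-1}w_j^+$ and $b=(v_0+w)|_{\pa\Om}$. Up to negligible terms, $w$ has amplitude $f_m-f_0$, so that
\[
Sf_0-f_m=-G_kb,\qquad b=\sum_{j=0}^m\tau_jv_j .
\]

(c) \emph{The boundary error.} By (iii), Lemma \ref{trace} and \eqref{deriv}, the norms $\|b\|_{1,k}$ and $\|\pa_kb\|_{1,k}$ are bounded. By Lemma \ref{stable}, it remains to show that $\|b\|\to0$ as $k\to\infty$ and $z\to z_0$. From (iii) and Lemmas \ref{trace} and \ref{reflect},
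\[
\|b\|\le\sum_{j=1}^m\|v_j+\zeta_jv_{j-1}\|_{L^2(U_j)}+o(1)\le C\sum_{j=1}^m\|\varrho_kv_{j-1}^*\|_{L^2(Q_j)}+o(1).
\]
If $\pa\Om$ is $C^1$, then $\varrho_k\to0$ uniformly on $Q_j$, and Lemma \ref{trace} finishes the proof.

If $\Om$ is convex, then $m\le1$, and $\varrho_k\to0$ boundedly almost everywhere on $Q_1$. By \eqref{stat}, $v_0^*(x)\le C|x-z|^{-(n-1)/2}$. Dominated convergence therefore treats the part of $Q_1$ outside any fixed ball around $z_0$. Since $z_0$ is not singular, the part inside a small ball is either empty or one on which $\varrho_k$ is uniformly small for large $k$. Lemma \ref{trace} treats this part.
\end{proof}

\subsection{The limit of the scattering operator}

Let $d(z)$ be the signed distance to $\pa\Om$, positive in $\Om^+$. Write $A,V,D,E$ for the four sets at $z_0$. If $z_0\in\pa\Om$, put $\nu_0=\nu(z_0)$ and $R=R_{z_0}$. Otherwise $V$ is empty.

\begin{theorem}\label{operator}
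For $f,g\in L^2(\Sp)$, define $\mathcal E(f,g)$ by
\[
\langle S(e_zf),e_zg\rangle=\int_Af\ov g\,d\mu-\int_Ve^{2ikd(z)|\theta\cdot\nu_0|}f(\theta)\ov{g(R\theta)}\,d\mu+\mathcal E(f,g).
\]
Then
\begin{equation}\label{rem}
\lsn{\mathcal E(f,g)}\le\|f\|_{L^2(E)}\|g\|_{L^2(-E)} .
\end{equation}
If $\Om$ is convex, then
\begin{equation}\label{focal}
\mathcal E(f,g)\approx-i^{n-1}\int_Ee^{-2ikr_z(\theta)}f(\theta)\ov{g(-\theta)}\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
All the forms involved are bounded on $L^2\times L^2$, uniformly in $k$ and $z$. Suppose that an asymptotic formula holds for smooth $g$ and for smooth $f$ supported in a small cap around any given point of a set $O$. By a partition of unity and density, it then holds for all $g$ and all $f$ vanishing outside $O$. We use this principle in each case below, with the notation of Lemma \ref{follow}.

(a) If $\theta_0\in A$, then $m=0$ and $\langle Sf_0,e_zg\rangle\approx\langle f,g\rangle$.

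(b) If $\theta_0\in D$, choose $Q_m$ and $\Sigma_m$ so small that $z_0\notin Q_m+\R\Sigma_m$. Then
\[
\langle f_m,e_zg\rangle=\int_{Q_m}W_{\chi_m\ov g}(k(z-y))\,d\lambda_k(y)
\]
is negligible by \eqref{decay}. Hence $\langle Sf_0,e_zg\rangle\approx0$.

(c) If $\theta_0\in V$, then $m=1$, and \eqref{kirch} gives
\begin{equation}\label{pair}
\langle f_1,e_zg\rangle=-i\gamma_1\int_{k(U_1-z)}\zeta_1(z+Y/k)\,\pa_\nu W_f(Y)\,\ov{W_{\chi_1g}(Y)}\,ds_Y .
\end{equation}
Since $\theta_1\ne\pm\theta_0$, we may assume that $\R\Sigma_0\cap\R\Sigma_1=\{0\}$. By \eqref{decay}, the integrand is then $O(\langle Y\rangle^{-L})$ everywhere. It suffices to consider sequences along which $kd(z)\to s\in[-\infty,\infty]$.

If $s$ is infinite, the distance of the surface $k(U_1-z)$ from the origin tends to infinity, and \eqref{pair} tends to zero. So does the integral over $V$ in the theorem, by the Riemann--Lebesgue lemma. If $s$ is finite, the surface converges locally, together with its normal, to the hyperplane $Y\cdot\nu_0=-s$, because $z_0$ is regular. By dominated convergence and Parseval's identity on this hyperplane, \eqref{pair} tends to
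\[
-\int_\Sp e^{2is|\theta\cdot\nu_0|}f(\theta)\ov{g(R\theta)}\,d\mu .
\]
Here we used that $\chi_1(R\theta)=1$ on $\Sigma_0$.

(d) By (a)--(c), $\mathcal E(f,g)\approx0$ whenever $f$ vanishes on $E$. Reversal of rays shows that $-A=A$ and $-RV=V$. Together with \eqref{recip}, this gives $\mathcal E(f,g)=\mathcal E(g^\dagger,f^\dagger)$. Hence $\mathcal E(f,g)\approx0$ also whenever $g$ vanishes on $-E$. Therefore
\[
\mathcal E(f,g)\approx\mathcal E(1_Ef,1_{-E}g)=\langle S(e_z1_Ef),e_z1_{-E}g\rangle ,
\]
and unitarity gives \eqref{rem}.

(e) Let $\Om$ be convex. By Lemma \ref{geom}, it remains to consider a ray that meets $\pa\Om$ at a right angle at $y_1=z_0-r_{z_0}(\theta_0)\theta_0$, with $r_{z_0}(\theta_0)>0$. Formula \eqref{pair} still holds. Write $y=z+r\omega$ for $y\in U_1$. For a small patch, $r$ is bounded below and $\omega$ is close to $\theta_1=-\theta_0$. Thus $f(\omega)=\chi_1(-\omega)=0$, and \eqref{stat} and \eqref{deriv} give
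\[
\langle f_1,e_zg\rangle=-\frac{e^{2i\delta}}{|\Sp|}\int_{U_1}\zeta_1\,e^{-2ikr}f(-\omega)\chi_1(\omega)\ov{g(\omega)}\,\frac{\omega\cdot\nu}{r^{n-1}}\,ds+O(k^{-1}).
\]
If $\Sigma_0$ is small and $z$ is near $z_0$, both cutoffs equal one wherever $f(-\omega)\ne0$. Also $(\omega\cdot\nu)r^{1-n}ds=|\Sp|\,d\mu(\omega)$ and $e^{2i\delta}=i^{n-1}$. Substituting $\theta=-\omega$ gives \eqref{focal}.
\end{proof}

\section{Peaks of the imaging function}\label{s5}

\subsection{General obstacles}

\begin{theorem}\label{general}
Let $\pa\Om$ be $C^1$ or let $\Om$ be convex. At every point $z_0$ that is not singular,
\begin{equation}\label{main}
\lsn{\,I_k(z)-\tfrac12\big|1-a(z_0)+{\textstyle\int_V}e^{2ikd(z)|\theta\cdot\nu_0|}d\mu\big|\,}\le\tfrac12\beta(z_0).
\end{equation}
In particular, if $\beta(z_0)=0$, then $I_k(z_0)$ tends, in the sense of $\mathcal M_K$, to
\[
\tfrac12(1-a(z_0))\ \text{ in }\Om^+,\qquad\tfrac12\ \text{ in }\Om,\qquad\tfrac12(1+\mu(V_{z_0}))\ \text{ on }\pa\Om .
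\]
If $\pa\Om$ is $C^1$ and $\beta<1/4$ on $\ov B$, then the maximum points of $z\mapsto\mathcal M_K(I_k(z))$ in $\ov B$ approach $\pa\Om$ as $K\to\infty$.
\end{theorem}

\begin{proof}
Take $f=g=1$ in Theorem \ref{operator} and use \eqref{defI}. This gives \eqref{main} and the three limits, since $a=0$ on $\ov\Om$.

Now let $\beta<1/4$. At any $z_0\in\ov B\setminus\pa\Om$, \eqref{main} gives $\lsn{I_k}<5/8$. At a point $y\in\pa\Om$ on a supporting hyperplane of $\Om$ we have $\mu(V_y)=1/2$, so $\liminf_K\mathcal M_K(I_k(y))>5/8$. Hence maximum points cannot accumulate off $\pa\Om$.
\end{proof}

\begin{remark}
The condition $\beta<1/4$ is stable under $C^1$ perturbations of the boundary. Indeed, a direction is nonexceptional exactly when its ray misses the obstacle, has a single oblique reflection, or is regular with exit line avoiding $z$. These conditions are open in $(\Om,z,\theta)$, so $\beta$ is upper semicontinuous in $(\Om,z)$. The theorem thus covers, for example, all obstacles that are $C^1$-close to a noncircular ellipse, whether convex or not.
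\end{remark}

\begin{remark}
When $\beta(z_0)=0$, the height of the ridge is $\mu(V_{z_0})/2$, so hidden parts of the boundary produce no ridge. For a concrete example, hollow out of the unit ball a chamber contained in $\{1/4<|x|<3/4\}$. Join it to the outside by a channel whose mouth lies in a cap of radius $\eps$, and smooth the edges. Let $1/4\le|z_0|\le3/4$. Every nonradial ray that reaches the unit sphere outside this cap has its direction in $D_{z_0}$. Thus $\mu(V_{z_0})+\beta(z_0)\le C\eps^{n-1}$, and $\lsn{I_k-1/2}\le C\eps^{n-1}$ on both sides of the chamber wall and on the wall itself.
\end{remark}

\subsection{Convex obstacles}

Convex obstacles are nontrapping, so no averaging over $k$ is involved here. Define
\[
\Psi(s)=\int_\Sp e^{2is|\theta_n|}d\mu=
\begin{cases}J_0(2s)+i\mathbf H_0(2s),&n=2,\\ e^{is}\sin(s)/s,&n=3,\end{cases}
\]
where $\mathbf H_0$ is the Struve function. Then $\Psi(0)=1$, $|\Psi(s)|<1$ for $s\ne0$, and $\Psi(s)\to0$ as $|s|\to\infty$. By Lemma \ref{geom} and Theorem \ref{operator},
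\begin{equation}\label{exact}
I_k(z)=\frac12\Big|1-a(z)+\frac12\Psi(kd(z))+i^{n-1}\int_{E_{z_0}}e^{-2ikr_z(\theta)}d\mu\Big|+o(1)
\end{equation}
as $k\to\infty$ and $z\to z_0$, for every $z_0$ that is not singular.

The number $\beta(z)$ is the fraction of the full solid angle at $z$ in which $\pa\Om$ is orthogonal to the radii from $z$. For a piecewise analytic boundary, it is the total solid angle of the spherical pieces centred at $z$. Let $z_k$ be any maximum point of $I_k$ in $\ov B$.

\begin{theorem}\label{convex}
Let $\Om$ be convex.
\begin{itemize}
\item[(a)] If $\beta(z)<1/2$ for all $z\in\Om$, then $\operatorname{dist}(z_k,\pa\Om)\to0$ as $k\to\infty$.
\item[(b)] If $\pa\Om$ is $C^1$ and $\beta=0$ on $\ov B$, then
\[
\sup_{z\in\ov B}\Big|I_k(z)-\frac12\big|1-a(z)+\tfrac12\Psi(kd(z))\big|\Big|\to0 .
\]
Consequently $I_k\to3/4$ uniformly on $\pa\Om$, $I_k(z_k)\to3/4$, and $\operatorname{dist}(z_k,\pa\Om)=o(1/k)$.
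\item[(c)] The constant $1/2$ in (a) cannot be increased. For each $\beta_0\in(1/2,1]$ there is a smooth strictly convex obstacle with $\max\beta=\beta_0$ for which $z_k$ converges to an interior point along a sequence $k\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{geom}(b), $\beta$ is positive at no more than countably many nonsingular points. Choose a regular boundary point $y$ with $\beta(y)=0$. By \eqref{exact}, $I_k(y)\to3/4$. If a subsequence of $z_k$ converged to $z_0\notin\pa\Om$, then \eqref{exact} would give, along it,
\[
\limsup I_k(z_k)\le\tfrac12(1+\beta(z_0))<\tfrac34 .
\]
The last inequality is the hypothesis if $z_0\in\Om$, and Lemma \ref{geom}(b) if $z_0\in\Om^+$. This is a contradiction.

(b) The uniform formula follows from \eqref{exact} and the compactness of $\ov B$. Its main term equals $3/4$ on $\pa\Om$ and is everywhere at most $\frac12+\frac14|\Psi(kd(z))|$. Hence $I_k(z_k)\to3/4$ and $|\Psi(kd(z_k))|\to1$, which forces $kd(z_k)\to0$.

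(c) Let $p\in C^\infty(\Sp)$ vanish on a closed cap of measure $\beta_0$ and have nonzero gradient almost everywhere outside it. For $\beta_0=1$, take $p=0$. For small $\eps$, the obstacle $\{r\omega:0\le r<1+\eps p(\omega)\}$ is strictly convex and has $\beta(0)=\beta_0$. By \eqref{exact},
\[
I_k(0)=\tfrac12\big|1+i^{n-1}\beta_0e^{-2ik}\big|+o(1).
\]
Along a suitable sequence this tends to $(1+\beta_0)/2>3/4$.

At every other point $z$, Lemma \ref{geom}(b) gives $\beta(z)\le1-\beta_0<1/2$. Moreover $\beta=0$ on $\pa\Om$. To see this, suppose that $\beta(z)>0$, and take a density point of the set of $y\in\pa\Om$ with $y-z$ parallel to $\nu(y)$. There $z$ is a centre of curvature, so $z$ is close to the origin. Thus \eqref{exact} gives $\lsn{I_k}\le3/4$ at every $z_0\ne0$, and $z_k\to0$ along the chosen sequence.
\end{proof}

\begin{corollary}\label{analytic}
Let $\Om$ be convex with real analytic boundary. Then $\operatorname{dist}(z_k,\pa\Om)\to0$ as $k\to\infty$ if and only if $\Om$ is not a ball. In that case $\operatorname{dist}(z_k,\pa\Om)=o(1/k)$.
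\end{corollary}

\begin{proof}
If $\beta(z)>0$, the tangential gradient of $|y-z|^2$ vanishes on a subset of $\pa\Om$ of positive measure. By analyticity it vanishes identically, and $\Om$ is a ball. So Theorem \ref{convex}(b) applies to all other obstacles. The ball is the example in (c) with $\beta_0=1$, up to translation and scaling.
\end{proof}

\begin{remark}
At the centre of a ball of radius $\rho$, \eqref{exact} gives $I_k=|\cos(k\rho-\delta)|+o(1)$. The centre is therefore brighter than the boundary for a set of wave numbers of density $\frac2\pi\arccos\frac34\approx0.46$. The same formula shows that the constant $\frac12$ on the right of \eqref{main} is attained.
\end{remark}

\section{A weighted imaging function}\label{s6}

In Theorem \ref{operator}, the background $a(z)$ comes from rays that keep their direction. The false peak \eqref{focal} comes from rays that reverse it. The weight $1-(\theta\cdot\omega)^2$, where $\theta$ and $\omega$ are the incoming and outgoing directions, removes both. Weights in the scattering angle are familiar from seismic migration \cite{Be}. This one is a polynomial, so it can be applied with finitely many test functions.

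Put $c_n=n(n+2)/(2n-2)$ and $\varphi_z^{ij}=\varphi[\theta_i\theta_je_z]=-k^{-2}\pa_{z_i}\pa_{z_j}\varphi_z$. Define
\begin{equation}\label{defJ}
\widetilde I_k(z)=\frac{c_n}{2k}\Big|\int_{\pa B}(N\varphi_z)\varphi_z\,ds-\sum_{i,j=1}^n\int_{\pa B}(N\varphi_z^{ij})\varphi_z^{ij}\,ds\Big|
\end{equation}
and
\[
\widetilde\Psi(s)=2c_n\int_\Sp\theta_n^2(1-\theta_n^2)e^{2is|\theta_n|}d\mu .
\]
The moments of $\theta_n^2$ and $\theta_n^4$ are $1/n$ and $3/(n(n+2))$, so $\widetilde\Psi(0)=1$. As before, $|\widetilde\Psi(s)|<1$ for $s\ne0$, and $\widetilde\Psi$ vanishes at infinity.

\begin{theorem}\label{weighted}
\begin{itemize}
\item[(a)] For every convex obstacle,
\[
\widetilde I_k(z)=|\widetilde\Psi(kd(z))|+o(1),
\]
uniformly on compact sets without singular points. In particular, $\widetilde I_k\to1$ at every regular boundary point and $\widetilde I_k\to0$ off $\pa\Om$. If $\pa\Om$ is $C^1$, the maximum points of $\widetilde I_k$ in $\ov B$ lie within $o(1/k)$ of $\pa\Om$.
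\item[(b)] For every $C^1$ obstacle and every $z_0$, with $t=|\theta\cdot\nu_0|$,
\[
\lsn{\,\widetilde I_k(z)-4c_n\big|{\textstyle\int_V}t^2(1-t^2)e^{2ikd(z)t}d\mu\big|\,}\le2c_n\beta(z_0).
\]
\item[(c)] For every Lipschitz obstacle and $K\ge4$, we have $\mathcal M_K\big(\|\widetilde I_k\|_{L^2(\R^n)}\big)\le CK^{-1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{nearfar} and the identity $\sum_{i,j}\theta_i^2\theta_j^2=1$,
\[
\widetilde I_k(z)=c_n\Big|\langle Se_z,e_z\rangle-\sum_{i,j}\langle S(\theta_i\theta_je_z),\theta_i\theta_je_z\rangle\Big| .
\]
Apply Theorem \ref{operator} to each term. A contribution in which $f(\theta)$ is paired with $g(\omega)$ acquires the factor $1-(\theta\cdot\omega)^2$. This factor vanishes on $A$, where $\omega=\theta$, and in \eqref{focal}, where $\omega=-\theta$. On $V$ we have $\theta\cdot R\theta=1-2t^2$, so the factor is $4t^2(1-t^2)$. The bounds \eqref{rem} add up to $2\beta(z_0)$, which proves (b). For convex $\Om$ we use \eqref{focal} instead. Then (a) follows from Lemma \ref{geom}(a) and compactness, as in Theorem \ref{convex}(b).

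For (c), the kernel of $f\mapsto f-Sf$ with respect to $\mu$ is $T(\cdot,\theta)=\gamma_k^{1/2}G_k(e^{ik\theta\cdot x}|_{\pa\Om})$. Lemma \ref{stable} with $\eps=1$ gives $\mathcal M_K(\|T\|_{L^2(\Sp\times\Sp)})\le CK^{(n-1)/2}$. Moreover,
\[
\widetilde I_k(z)=c_n\Big|\iint\big(1-(\theta\cdot\omega)^2\big)T(\omega,\theta)e^{ikz\cdot(\omega-\theta)}\,d\mu(\theta)\,d\mu(\omega)\Big| .
\]
The image of $\mu\otimes\mu$ under $\xi=\omega-\theta$ has density $c|\xi|^{-1}(4-|\xi|^2)^{(n-3)/2}$ on $\{|\xi|<2\}$. The weight equals $|\xi|^2(4-|\xi|^2)/4$, so its square times this density is bounded. By the Cauchy--Schwarz inequality on the fibres, the double integral equals $\int_{\R^n}F(\xi)e^{ikz\cdot\xi}d\xi$ with $\|F\|_{L^2}\le C\|T\|_{L^2}$. Plancherel's theorem gives $\|\widetilde I_k\|_{L^2(\R^n)}\le Ck^{-n/2}\|T\|_{L^2}$, and (c) follows.
\end{proof}

\begin{remark}
Part (c) needs no information about rays. For any obstacle, the set $\{\widetilde I_k>\eps\}$ has volume $O(\eps^{-2}k^{-1})$, on average over $k$ in the trapping case. This bound includes any false images caused by multiple reflections. By (a), the order $k^{-1}$ is already reached by the true ridge and cannot be improved.
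\end{remark}

The resulting procedure is as follows.

\medskip
\noindent\textbf{Imaging algorithm.}
\begin{itemize}
\item Measure $u^s(x;y)$ for $x,y\in\pa B$ at one large wave number.
\item On a mesh finer than the wavelength, form $\varphi_z$ and $\varphi_z^{ij}$.
\item Evaluate $\widetilde I_k(z)$ by \eqref{defJ}.
\item Take the ridge of $\widetilde I_k$ as the reconstruction. For a convex obstacle its limiting height is $1$.
\end{itemize}

\end{document}
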